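# The gaps between discrete and metric gonality sequences are arbitrary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the higher gonalities of a finite graph $G$ with those of its unit metric graph $\Gamma(G)$. Every finite sequence of non-negative integers occurs as the sequence of differences $\operatorname{dgon}_r(G)-\operatorname{dgon}_r(\Gamma(G))$, $r=1,\dots,N$. Thus Baker's subdivision conjecture fails independently in different ranks. This answers a question of van Dobben de Bruyn, Smit and van der Wegen. We also prove that, for each fixed $r$, it is NP-hard to decide whether the two $r$-th gonalities agree.

## 1. Introduction

The divisor theory of Baker and Norine [BN07] exists in two versions, one for finite graphs and one for metric graphs. Algebraic geometry produces special divisors on metric graphs [Bak08], but their chips need not lie on vertices. It is therefore important to know how far the two versions can disagree.

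Write $\operatorname{dgon}_r$ for the least degree of a divisor of rank $r$. Let $\sigma_k(G)$ be the graph obtained by cutting each edge of $G$ into $k$ edges, and put
$$\operatorname{gap}_r(G):=\operatorname{dgon}_r(G)-\operatorname{dgon}_r(\Gamma(G))\ \ge 0 .$$
Baker conjectured that $\operatorname{gap}_r(G)=0$ for all $G$ and $r$ [Bak08, Conj. 3.14]. Van Dobben de Bruyn, Smit and van der Wegen [DSW21] disproved this by constructing graphs with $\operatorname{gap}_1(G)$ arbitrarily large. Their examples leave open whether a failure is always visible in rank one.

**Question 1.1** ([DSW21, §6, Problem 4]). Can one have $\operatorname{gap}_1(G)=0$ and $\operatorname{gap}_r(G)>0$ for some $r\ge2$?

Our first result says that the gaps in any finite range of ranks satisfy no relation at all.

**Theorem 1.2.** *For all integers $\delta_1,\dots,\delta_N\ge0$ there is a connected simple bipartite graph $G$ such that*
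$$\operatorname{dgon}_r(G)-\delta_r=\operatorname{dgon}_r(\sigma_2(G))=\operatorname{dgon}_r(\Gamma(G))\qquad(1\le r\le N).$$

Computing $\operatorname{dgon}_r$ is NP-hard for both finite and metric graphs [GSW20, MT22]. Our second result is that the passage from one to the other is hard by itself.

**Theorem 1.3.** *Fix $1\le r\le N$. It is NP-hard to decide whether a simple bipartite graph $G$ has $\operatorname{gap}_r(G)=0$. This remains true if $\operatorname{dgon}_r(\Gamma(G))$ is supplied with the input and $\operatorname{gap}_s(G)=0$ for all other $s\le N$.*

In §3 we introduce a class of graphs whose gonalities are the optimal values of explicit systems of linear inequalities. The metric problem allows real solutions, and the discrete problem requires integral ones. In §4 we build systems in which an obstruction to integrality appears in one chosen rank only. The theorems are deduced in §5.

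We borrow the device of tying vertices together with many parallel edges from [GSW20], [MT22] and the skewered graphs of [DSW21]. Related constructions are used in [FJKO23] to realize gonality sequences, whose study for graphs began in [ADM+21]. Our obstruction is a relative of the parity argument for non-bipartite quadrangulations of the projective plane [You96].

The main open problem in the subject is the Brill–Noether existence conjecture for finite graphs [Bak08, Conj. 3.9(1)]. We do not settle it, and our examples give no evidence against it (see §6).

## 2. Preliminaries

Graphs are finite, connected and loopless, and may have parallel edges.

### 2.1. Divisors and rank

A *divisor* on a metric graph $\Gamma$ is a finite integer combination of points, thought of as chips. A *rational function* is a continuous piecewise linear $f\colon\Gamma\to\mathbb R$ with integer slopes. Its divisor $\operatorname{div}(f)$ assigns to each point the sum of the outgoing slopes.

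A divisor $D$ has *rank at least $s$* if, for every effective $E$ of degree $s$, there is a rational function $f$ with $D-\operatorname{div}(f)\ge E$. With this sign convention, raising $f$ at a point attracts chips to it. The number $\operatorname{dgon}_s$ is the least degree of a divisor of rank at least $s$. On a finite graph the definitions are the same, using only divisors supported on vertices and the graph Laplacian.

We use two known results.

**Theorem 2.1** ([HKN13, Thm. 1.3]). *A divisor on a graph $G$ has the same rank on $G$ as on $\Gamma(G)$.*

Ranks do not change when all lengths are scaled. Hence $\operatorname{dgon}_s(\sigma_k(G))$ is the least degree of a divisor of rank at least $s$ on $\Gamma(G)$ that is supported on $V(\sigma_k(G))$.

**Theorem 2.2** ([Luo11, Thm. 1.6]). *To test whether a divisor on a metric graph has rank at least $s$, it suffices to consider divisors $E$ supported on the vertices of a loopless model.*

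### 2.2. Paths and bundles

**Lemma 2.3.** *Let $[0,\ell]$ be an edge from $p$ to $q$. Suppose that the restriction of $D$ to its interior consists of $d$ chips at positions $x_1,\dots,x_d$, and put $X=\sum x_i$. Let $f$ be a rational function on the edge with $f(q)-f(p)=y$ and $D-\operatorname{div}(f)\ge0$ on the interior. Then the edge contributes at most*
$$\Big\lfloor d-\frac{X+y}{\ell}\Big\rfloor\ \text{ at } p\qquad\text{and}\qquad\Big\lfloor\frac{X+y}{\ell}\Big\rfloor\ \text{ at } q$$
*to $-\operatorname{div}(f)$. For every $y\in\mathbb R$, some such $f$ attains both bounds.*

*Proof.* Let $\alpha$ and $\beta$ be the initial and final slopes of $f$, so that the two contributions are $-\alpha$ and $\beta$. The slope can increase only at a chip, and by at most one per chip. Therefore
$$\beta\ell-X\le y\le\alpha\ell+\sum_i(\ell-x_i),$$
which gives the bounds.

To attain them, start with slope $\lceil (X+y)/\ell\rceil-d$ and increase it by one at each chip. The total rise is then $y+\varepsilon$ with $0\le\varepsilon<\ell$. If $\varepsilon>0$, also decrease the slope by one at position $\ell-\varepsilon$. ∎

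A *bundle* consists of $\mu$ parallel edges of length $\ell$ from $p$ to $q$. Let $D$ be a divisor of degree $d$ on a bundle that is effective away from $p$ and $q$. Write $d_j$ and $X_j$ for the data of Lemma 2.3 on the $j$-th edge. At height difference $y$, the largest numbers of chips available at the two ends are
$$A_p(y)=D(p)+\sum_{j=1}^{\mu}\Big\lfloor d_j-\frac{X_j+y}{\ell}\Big\rfloor,\qquad A_q(y)=D(q)+\sum_{j=1}^{\mu}\Big\lfloor\frac{X_j+y}{\ell}\Big\rfloor .$$
The *thresholds* of $D$ are the numbers $\theta_m:=\min\{y: A_q(y)\ge m\}$ for $m\in\mathbb Z$.

**Lemma 2.4.** *The thresholds are non-decreasing and satisfy $\theta_{m+\mu}=\theta_m+\ell$. Moreover,*
$$A_q(y)\ge m\iff y\ge\theta_m,\qquad A_p(y)\ge m\iff y\le\theta_{d-\mu+1-m}.$$
*Conversely, every non-decreasing sequence with $\theta_{m+\mu}=\theta_m+\ell$ is the threshold sequence of such a divisor, of any prescribed degree $d$.*

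*If $\ell\in\mathbb Z$, then divisors supported at positions in $\frac1k\mathbb Z$ have thresholds in $\frac1k\mathbb Z$. Thresholds in $\frac1k\mathbb Z$ can be realized by divisors supported at such positions.*

*Proof.* The function $A_q$ is non-decreasing and right-continuous, and $A_q(y+\ell)=A_q(y)+\mu$. This gives the first assertion and the first equivalence. The left limit $A_q(y-)$ satisfies $A_p(y)=d-\mu-A_q(y-)$. Since $A_q(y-)\ge i$ if and only if $y>\theta_i$, the second equivalence follows.

For the converse, choose $X_j\in[0,\ell)$ with $X_j\equiv-\theta_j\pmod\ell$ for $j=1,\dots,\mu$. If $X_j>0$, put one chip at position $X_j$ on the $j$-th edge. Then $A_q$ has the required jumps, counted with multiplicity. Choose $D(q)$ to obtain the required indexing, and $D(p)$ to obtain degree $d$.

The last assertions follow from this construction and from the fact that $A_q$ jumps only on the sets $-X_j+\ell\mathbb Z$. ∎

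## 3. Gonality as a system of linear inequalities

**Definition 3.1.** A *frame* is a connected simple graph $Q$ with at least one edge, in which each edge $e$ has an orientation, an integer length $\ell_e\ge2$ and an integer multiplicity $\mu_e\ge1$. For $M\ge1$, the graph $G(Q,M)$ is built as follows.

- For each edge $e$, take two new vertices $p_e$ and $q_e$, called *ports*, and join them by $\mu_e$ internally disjoint paths of length $\ell_e$. We say that $p_e$ lies *over* the tail of $e$, and $q_e$ over its head.
- Colour each $p_e$ black. Colour $q_e$ black if $\ell_e$ is even, and white otherwise.
- For each vertex of $Q$, list the ports over it in some order. Join consecutive ports by $M$ internally disjoint paths, called *links*. These have length $2$ if the two ports have the same colour, and length $3$ otherwise.

The graph $G(Q,M)$ is connected, simple and bipartite. Its ports are the vertices of a loopless model of $\Gamma(G(Q,M))$.

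Each edge $e$ of $Q$ gives two *arcs*, $e$ and its reverse $\bar e$. Directed cycles of arcs include the $2$-cycles $e\bar e$.

**Definition 3.2.** A *schedule* on $Q$ assigns to each edge $e$ an integer $d_e$ and a non-decreasing sequence $(\theta^e_m)_{m\in\mathbb Z}$ with $\theta^e_{m+\mu_e}=\theta^e_m+\ell_e$. Its *degree* is $\sum_e d_e$. Put
$$T_e(m):=\theta^e_m,\qquad T_{\bar e}(m):=-\theta^e_{d_e-\mu_e+1-m}.$$
The schedule is *$s$-feasible* if
$$\sum_{\varepsilon\in C}T_\varepsilon(m_\varepsilon)\le0\tag{3.1}$$
for every directed cycle $C$ and all integers $m_\varepsilon\ge0$ with $\sum_{\varepsilon\in C}m_\varepsilon\le s$. It is *integral* if all $\theta^e_m$ lie in $\mathbb Z$, and *half-integral* if they lie in $\frac12\mathbb Z$.

By Lemma 2.4, $T_\varepsilon(m)$ is the least rise along $\varepsilon$ that makes $m$ chips available at the port at its head.

**Proposition 3.3.** *Let $M>2s|E(Q)|$ and $G=G(Q,M)$. Then $\operatorname{dgon}_s(\Gamma(G))$ is the least degree of an $s$-feasible schedule. Likewise, $\operatorname{dgon}_s(\sigma_k(G))$ is the least degree of an $s$-feasible schedule with thresholds in $\frac1k\mathbb Z$.*

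*Proof.* A system of difference constraints is solvable exactly when no directed cycle gives a contradiction [Sch03, §8.2]. Since the $T_\varepsilon$ are non-decreasing, a schedule is therefore $s$-feasible if and only if the following holds. For all integers $m_\varepsilon\ge0$, indexed by the arcs and with sum $s$, there is a function $h\colon V(Q)\to\mathbb R$ with
$$h(\operatorname{head}\varepsilon)-h(\operatorname{tail}\varepsilon)\ge T_\varepsilon(m_\varepsilon)\quad\text{for every arc }\varepsilon.\tag{3.2}$$
We identify $(m_\varepsilon)$ with the divisor $E=\sum_e(m_e\,q_e+m_{\bar e}\,p_e)$.

*From schedules to divisors.* Given an $s$-feasible schedule, realize it on each bundle by Lemma 2.4, and put no chips inside the links. Call the resulting divisor $D$. Given $E$, choose $h$ as in (3.2). Let $f$ equal $h(x)$ on all ports and links over $x$, and extend it over the bundles using Lemma 2.3. Then $D-\operatorname{div}(f)\ge E$. By Theorem 2.2, $D$ has rank at least $s$.

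*From divisors to schedules.* Let $D$ be an effective divisor of rank at least $s$ and of least degree. Placing $s$ chips on every port gives a divisor of rank at least $s$, so $\deg D\le2s|E(Q)|<M$.

Suppose that $D-\operatorname{div}(f)\ge0$. We claim that $f$ takes equal values at linked ports. If not, choose a level $t$ strictly between the two values, avoiding the values of $f$ at vertices and breakpoints. Each of the $M$ links crosses this level with non-zero slope. Hence $-\operatorname{div}(f)$ has degree at least $M$ on $\{f>t\}$. This forces $\deg D\ge M$, a contradiction. So $f$ induces a function $h$ on $V(Q)$.

Now consider a link with $d$ chips in its interior. By Lemma 2.3 with $y=0$, its contributions at its two ends are bounded by two integers that do not depend on $f$ and have sum at most $d$. Delete the chips inside each link and add these integers at its ends. We obtain a divisor $D'$ with $\deg D'\le\deg D$ that is supported on the bundles.

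The bundles are pairwise disjoint, so $D'$ defines a schedule of degree $\deg D'$. Whenever $D-\operatorname{div}(f)\ge E$, Lemmas 2.3 and 2.4 show that the induced $h$ satisfies (3.2). Thus the schedule is $s$-feasible.

For $\sigma_k(G)$, use the same two arguments together with Theorem 2.1 and the last part of Lemma 2.4. ∎

The $2$-cycles alone give a lower bound on each edge. It is the familiar gonality sequence of a bundle.

**Lemma 3.4.** *Every $s$-feasible schedule has $d_e\ge\min(2s,\ s+\mu_e-1)$ for each edge $e$.*

*Proof.* Suppose that $c:=s+\mu_e-1-d_e\ge1$. Apply (3.1) to the cycle $e\bar e$ with demands $m$ and $s-m$. This gives $\theta^e_m\le\theta^e_{m-c}$ for $0\le m\le s$, so
$$\theta^e_{-c}=\dots=\theta^e_s.$$
At most $\mu_e$ consecutive thresholds can be equal. Hence $s+c+1\le\mu_e$, which says that $d_e\ge2s$. ∎

## 4. Frames with an obstruction in a single rank

Throughout this section we fix $1\le r\le N$. Every edge will have multiplicity $r$.

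A *system* $\Sigma$ consists of variables $x_1,\dots,x_\nu$ and a list of *relations*. A relation is a tuple $I=(i_1,\dots,i_k)$ of indices, possibly repeated, with $k\in\{2,4\}$. Put $x(I)=x_{i_1}+\dots+x_{i_k}$. We say that $x$ *violates* $I$ if $|x(I)|>1$.

**Definition 4.1.** The frame $Q_r(\Sigma)$ is obtained in the following way.

- Start with oriented triangles $\gamma_1,\dots,\gamma_\nu$ that share one vertex and are otherwise disjoint. Their edges are called *short*.
- For each relation $I$, let $(u_j)_{j\in\mathbb Z/3k}$ be the closed walk that traverses $\gamma_{i_1},\dots,\gamma_{i_k}$ in order. Add new vertices $w_j$ for $j\in\mathbb Z/3k$, and one new vertex $z$.
- Add *short* edges $w_jw_{j+1}$ and $w_ju_j$ for all $j$, and $zw_j$ for even $j$.
- Add *long* edges $w_ju_{j+1}$ for all $j$, and $zw_j$ for odd $j$. The long edge $zw_{-1}$ is the *special edge* of $I$.

Orient the edges arbitrarily. Put $K=4N+11$, and fix an odd integer $P>2NK\,|V(Q_r(\Sigma))|$. Short edges have length $P$, special edges have length $2P-1$, and the other long edges have length $2P$. Put $\omega_e=1$ for short edges and $\omega_e=2$ for long edges.

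The *squares* of the relation $I$ are the oriented $4$-cycles
$$w_j\to u_j\to u_{j+1}\to w_{j+1}\to w_j\quad(\text{all }j),\qquad z\to w_j\to w_{j+1}\to w_{j+2}\to z\quad(j\text{ even}).$$
Each square has one long edge as a diagonal. A square is *special* if this diagonal is special.

A *tight triangle* is a triangle with one long edge and two short edges. Since $u_{j-1}\ne u_{j+1}$, the ends of a long edge are joined by exactly two paths consisting of two short edges. The tight triangles are therefore precisely the halves of the squares.

A *form* is a real function $a$ on arcs with $a(\bar e)=-a(e)$. We extend it additively to walks. When the squares of $I$ are summed, all edges incident with a new vertex cancel, so
$$\sum_{S\text{ a square of }I}a(S)=a(\gamma_{i_1})+\dots+a(\gamma_{i_k}).\tag{4.1}$$

**Lemma 4.2.** *For every $x\in\{\pm\frac12\}^\nu$ there is a form $a$ on the short arcs, with values in $\mathbb Z+\frac12$ and $|a|\le\frac{11}2$, with the following property. It vanishes on all non-special squares and equals $x(I)$ on the special square of $I$.*

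*Proof.* Give the three arcs of $\gamma_i$ the values $\frac12,-\frac12,x_i$. For each relation put $a(w_jw_{j+1})=a(u_ju_{j+1})$ and $a(w_ju_j)=\frac12$. For even $j$ with $0\le j<3k$, put
$$a(zw_j)=\tfrac12+\sum_{i=0}^{j-1}a(w_iw_{i+1}).$$
All non-special squares have value zero. The value on the special square follows from (4.1). ∎

Next we show that, for schedules which are close to linear, only the tight triangles matter.

**Lemma 4.3.** *Let $r\le s\le N$. Suppose that a schedule on $Q_r(\Sigma)$ has $d_e\ge s+r-1$ for all $e$, and that*
$$T_\varepsilon(m)\le\Big(m-\frac s2\Big)\frac{\omega_\varepsilon P}{r}+K\qquad(0\le m\le s)\tag{4.2}$$
*for all arcs $\varepsilon$. Suppose also that (3.1) holds on every directed tight triangle, with demand $s$ on the long arc and $0$ on the short arcs. Then the schedule is $s$-feasible.*

*Proof.* If $m+m'\le s$, then $m\le d_e-r+1-m'$. So (3.1) holds on $2$-cycles.

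Let $C$ be a longer directed cycle, and put $\omega(C)=\sum_{\varepsilon\in C}\omega_\varepsilon$. By (4.2), the sum in (3.1) is at most $BP/r+K|C|$, where
$$B=\sum_{\varepsilon\in C}\omega_\varepsilon m_\varepsilon-\frac s2\,\omega(C)\ \in\tfrac12\mathbb Z.$$
If $C$ has no long edge, then $B\le s-\frac32s<0$. Otherwise $\omega(C)\ge4$, and so $B\le0$. In this case equality holds only if $C$ is a tight triangle with demand $s$ on its long arc, which is covered by the hypothesis.

In all remaining cases $B\le-\frac12$, and the sum is negative by the choice of $P$. ∎

Consider an edge with $d_e=s+r-1$, so that $T_{\bar e}(m)=-\theta^e_{s-m}$. Define its *centre* and its *span* by
$$a(e)=-a(\bar e)=\tfrac12(\theta^e_0+\theta^e_s),\qquad\rho_e=\theta^e_s-\theta^e_0.$$
For either arc $\varepsilon$ of $e$ we then have
$$T_\varepsilon(0)=a(\varepsilon)-\tfrac12\rho_e,\qquad T_\varepsilon(s)=a(\varepsilon)+\tfrac12\rho_e.$$
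Let $\Delta$ be a tight triangle made of three such edges, with long edge $e$ and short edges $e',e''$. The two inequalities that Lemma 4.3 requires on $\Delta$ amount to
$$|a(\Delta)|\le\tfrac12(\rho_{e'}+\rho_{e''}-\rho_e).\tag{4.3}$$

We can now prove the main result of this section.

**Proposition 4.4.** *Let $Q=Q_r(\Sigma)$, and put $L_s=|E(Q)|\cdot\min(2s,\ s+r-1)$.*

(a) *For every $s\le N$ there is a half-integral $s$-feasible schedule of degree $L_s$. If $s\ne r$, there is an integral one.*

(b) *If some $x\in\{\pm\frac12\}^\nu$ violates exactly $v$ relations, then there is an integral $r$-feasible schedule of degree $L_r+v$.*

(c) *If there is an integral $r$-feasible schedule of degree $L_r$, then some $x\in(\mathbb Z+\frac12)^\nu$ violates no relation.*

*Proof.* Suppose first that $s<r$. Take $d_e=2s$, put $\theta^e_m=0$ for $s-r<m\le s$, and extend periodically. Then $T_\varepsilon(m)=0$ for $0\le m\le s$. This proves (a) in this range.

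Now let $r\le s\le N$, and take $d_e=s+r-1$. We first choose the spans.

- If $s=\lambda r$ with $\lambda\in\mathbb Z$, put $\rho_e=\lambda\ell_e$.
- If $r\nmid s$, choose an even integer $Z$ with $|Z-sP/r|\le1$, and put $\rho_e=\omega_eZ$.

Let $\eta_e=\rho_e-\lfloor s\ell_e/r\rfloor$. Then $|\eta_e|\le N+3$, and $\eta_e=0$ when $r\mid s$. Given a form $a$ with $|a|\le N+6$, define
$$\theta^e_m=a(e)-\frac{\rho_e}2+\Big\lfloor\frac{m\ell_e}r\Big\rfloor+\begin{cases}\eta_e,&m\equiv s\pmod r,\\0,&\text{otherwise.}\end{cases}\tag{4.4}$$
This sequence has the required periodicity, and it is non-decreasing because $\ell_e/r-1\ge N+3$. Its centre is $a(e)$ and its span is $\rho_e$. It is integral exactly when $a(e)-\rho_e/2\in\mathbb Z$.

For $0\le m\le s$ we have
$$\Big|\theta^e_m-\Big(m-\frac s2\Big)\frac{\omega_eP}r\Big|\le(N+6)+\frac{N+2}2+(2N+4)\le K.$$
The three terms bound the errors coming from $a(e)$, from $\rho_e/2$, and from the last two summands of (4.4). So (4.2) holds on both arcs of $e$. By Lemma 4.3, it remains to choose $a$ satisfying (4.3).

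*The case $r\nmid s$.* The right-hand side of (4.3) is zero. The choice $a=0$ is feasible, and it is integral because $Z$ is even.

*The case $s=\lambda r$.* The right-hand side of (4.3) is $\lambda/2$ on the halves of special squares, and zero on all other tight triangles. The choice $a=0$ is feasible and half-integral. It is integral if $\lambda$ is even.

Suppose that $\lambda$ is odd. Integrality now requires $a(e)\in\mathbb Z+\frac12$ on short and special edges, and $a(e)\in\mathbb Z$ on the other long edges. Given $x\in\{\pm\frac12\}^\nu$, define $a$ on the short arcs by Lemma 4.2. For a long arc $e$, let $\pi$ and $\pi'$ be the two short paths of length two from its tail to its head. Both $a(\pi)$ and $a(\pi')$ are integers of absolute value at most $6$.

- If $e$ is not special, put $a(e)=a(\pi)=a(\pi')$.
- If $e$ is the special edge of $I$ and $|x(I)|\le\lambda$, put $a(e)=\min(a(\pi),a(\pi'))+\lambda/2$.

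In the second case $|a(\pi)-a(\pi')|=|x(I)|\le\lambda$, so $a(e)$ is within $\lambda/2$ of both values. In both cases the edge is integral, $|a(e)|\le N+6$, and (4.3) holds on the two tight triangles containing $e$.

If $\lambda\ge3$, then $|x(I)|\le2\le\lambda$ for every relation. This completes the proof of (a).

For (b), take $\lambda=1$. The construction above covers every edge except the special edges of the $v$ violated relations. On each of these, take instead
$$d_e=2r,\qquad\theta^e_m=\Big\lfloor\Big(m-\frac{r+1}2\Big)\frac{\ell_e}r\Big\rfloor .$$
Then $T_{\bar e}(m)=-\theta^e_{r+1-m}$. Both arcs $\varepsilon$ of $e$ satisfy
$$T_\varepsilon(m)\le\Big(m-\frac r2\Big)\frac{2P}r-\frac Pr+K\qquad(0\le m\le r).$$
In particular (4.2) holds. On a tight triangle containing $e$, the sum in (3.1) is at most $-P/r+3K<0$. Lemma 4.3 now gives (b).

Finally we prove (c). By Lemma 3.4, a feasible schedule of degree $L_r$ has $d_e=2r-1$ on every edge. Periodicity forces
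$$\rho_e=\theta^e_r-\theta^e_0=\ell_e .$$
Since the schedule is integral and $P$ is odd, the centre of every short edge lies in $\mathbb Z+\frac12$. Hence $x_i:=a(\gamma_i)$ lies in $\mathbb Z+\frac12$.

Feasibility implies (4.3). So $a$ vanishes on every non-special square, and has absolute value at most $\frac12+\frac12$ on every special square. By (4.1), $|x(I)|\le1$ for every relation $I$. ∎

## 5. Graphs with prescribed gaps

Let $\Sigma_0$ be the system with one variable and the single relation $(1,1,1,1)$. The frame $Q_r(\Sigma_0)$ has $16$ vertices and $51$ edges.

**Lemma 5.1.** *Let $r,s\le N$. On $Q_r(\Sigma_0)$, the least degree of an $s$-feasible schedule is $51\min(2s,s+r-1)$, and a half-integral schedule attains it. The least degree of an integral $s$-feasible schedule is the same if $s\ne r$, and is larger by exactly one if $s=r$.*

*Proof.* Lemma 3.4 and Proposition 4.4(a) give everything except the integral case with $s=r$. Every $x_1\in\mathbb Z+\frac12$ has $|4x_1|\ge2$. By Proposition 4.4(c), an integral $r$-feasible schedule therefore has degree greater than $L_r$. Proposition 4.4(b) with $x_1=\frac12$ gives one of degree $L_r+1$. ∎

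*Proof of Theorem 1.2.* If all $\delta_r$ are zero, take $G=K_2$. Otherwise take $\delta_r$ copies of $Q_r(\Sigma_0)$ for each $r\le N$. Form a frame $Q$ by identifying one vertex from each copy. Put $G=G(Q,M)$ with $M=2N|E(Q)|+1$.

Every directed cycle of $Q$ lies in a single copy. A schedule on $Q$ is therefore $s$-feasible if and only if its restriction to each copy is $s$-feasible, so the least degrees add. By Proposition 3.3 and Lemma 5.1, for all $s\le N$ we have
$$\operatorname{dgon}_s(\Gamma(G))=\operatorname{dgon}_s(\sigma_2(G))=51\sum_{r=1}^N\delta_r\min(2s,\ s+r-1),$$
and $\operatorname{dgon}_s(G)$ exceeds this number by $\delta_s$. ∎

For example, $(\delta_1,\delta_2)=(0,1)$ gives a graph with
$$\operatorname{dgon}_1(G)=\operatorname{dgon}_1(\Gamma(G))=102,\qquad\operatorname{dgon}_2(G)=154,\qquad\operatorname{dgon}_2(\Gamma(G))=153.$$
This answers Question 1.1.

*Proof of Theorem 1.3.* It is NP-complete to decide whether the vertices of a hypergraph with edges of size three can be $2$-coloured so that no edge is monochromatic [Lov73].

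Given such a hypergraph on $\{1,\dots,\nu\}$, let $\Sigma$ have a relation $(i,i)$ for every vertex $i$, and a relation $(i,j,l,l)$ for every edge $\{i,j,l\}$. A vector $x\in(\mathbb Z+\frac12)^\nu$ violates none of the relations $(i,i)$ exactly when $x\in\{\pm\frac12\}^\nu$. For such a vector, $|x_i+x_j+2x_l|>1$ holds exactly when $x_i=x_j=x_l$. The vectors violating no relation thus correspond to the proper $2$-colourings.

Let $Q=Q_r(\Sigma)$, with $P$ as small as Definition 4.1 allows, and let $G=G(Q,\,2N|E(Q)|+1)$. For fixed $N$, this graph can be constructed in polynomial time.

Proposition 3.3, Lemma 3.4 and Proposition 4.4(a) show that $\operatorname{dgon}_s(\Gamma(G))=L_s$ for all $s\le N$, and that $\operatorname{gap}_s(G)=0$ when $s\ne r$. By Proposition 4.4(b) and (c), $\operatorname{gap}_r(G)=0$ if and only if the hypergraph is $2$-colourable. ∎

## 6. Open questions

1. The Brill–Noether existence conjecture for finite graphs is untouched by our construction. The links make the genus far larger than the degrees of the divisors we study. See [Man26] for recent work on the conjecture.

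2. Theorem 1.2 controls any prescribed initial range of ranks. The full sequence $(\operatorname{gap}_r(G))_{r\ge1}$ is constrained by Riemann–Roch duality, and it vanishes once $r$ reaches the genus. Which full sequences occur?

3. The ports of our graphs have large valency. Does Theorem 1.2 hold for $3$-regular graphs, or for planar graphs?
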